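\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Coloring nearly disjoint graphs: a short proof]{A short proof of the Kelly--K\"uhn--Osthus theorem on coloring nearly disjoint graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs are \textit{nearly disjoint} if no two of them share more than one vertex. Kelly, K\"uhn, and Osthus proved that a union of nearly disjoint graphs, each of maximum color degree at most $D$, can be colored from lists of size $D+o(D)$, provided that every vertex lies in a bounded number of the graphs. We give a short proof of this theorem and of its extension to correspondence coloring. The only result we quote is the Lov\'asz Local Lemma. The original concentration analysis, based on Talagrand's inequality with exceptional outcomes, is replaced by one observation: if conflicts are resolved according to a fixed order, then $k$ given neighbors of a color can all outlast a round of random coloring only if a long sequence of coin tosses all fail.
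\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. A \textit{list assignment} $L$ for a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors, and $G$ is \textit{$L$-colorable} if one can pick a color from each list so that adjacent vertices get different colors. The \textit{list chromatic number} $\chi_\ell(G)$ is the least $k$ for which this is possible whenever all lists have size at least $k$. Graphs $G_1,\dots,G_m$ are \textit{nearly disjoint} if no two of them have more than one vertex in common.

Kelly, K\"uhn, and Osthus~\cite{KKO} determined asymptotically how long the lists must be in order to color a union of nearly disjoint graphs of bounded color degree (see Theorem~\ref{thm:main}). The purpose of this paper is to give a short and elementary proof of their result, in the stronger form for correspondence coloring that they also obtained (see Theorem~\ref{thm:corr}).

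\subsection{Nearly disjoint unions and Vu's conjecture}

In terms of ordinary degrees, the result reads as follows.

\begin{theorem}[Kelly, K\"uhn, and Osthus~{\cite[Theorem 1.1]{KKO}}]\label{thm:degree}
Let $C,\eps>0$, and let $D$ be sufficiently large in terms of $C$ and $\eps$. If $G$ is a union of nearly disjoint graphs, each of maximum degree at most $D$, and no vertex lies in more than $C$ of these graphs, then $\chi_\ell(G)\le(1+\eps)D$.
\end{theorem}

When the graphs are complete, $G$ is essentially the line graph of a linear hypergraph whose edges have size at most $C$. Theorem~\ref{thm:degree} therefore contains the linear case of the theorems of Pippenger and Spencer~\cite{PS} on the chromatic index and of Kahn~\cite{Kahn} on the list chromatic index. It is in turn a special case of a conjecture of Vu~\cite{Vu}, according to which, for fixed $\zeta>0$, a graph with maximum degree at most $\Delta$ and maximum codegree at most $\zeta\Delta$ has list chromatic number at most $(\zeta+o(1))\Delta$. For progress on the chromatic number of such graphs, see Hurley, de Joannis de Verclos, and Kang~\cite{HJK} when $\zeta$ is close to $1$, and Bradshaw, Dhawan, Methuku, and Wigal~\cite{BDMW} when $\zeta$ is small.

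\subsection{Color degrees}

Given a list assignment $L$ for $G$, the \textit{color degree} of a vertex $v$ and a color $c\in L(v)$ is the number of neighbors of $v$ whose lists contain $c$. We write $\Delta(G,L)$ for the largest color degree. Since $\Delta(G,L)\le\Delta(G)$, Theorem~\ref{thm:degree} follows from the next statement, which is the main result of~\cite{KKO}. The case $m=1$ is a theorem of Reed and Sudakov~\cite{RS}.

\begin{theorem}[Kelly, K\"uhn, and Osthus~{\cite[Theorem 1.3]{KKO}}]\label{thm:main}
Let $C,\eps>0$, and let $D$ be sufficiently large in terms of $C$ and $\eps$. Suppose that $G=\bigcup_{i=1}^mG_i$, where
\begin{enumerate}[(i)]
\item\label{h:disjoint} the graphs $G_1,\dots,G_m$ are nearly disjoint, and
\item\label{h:bounded} no vertex lies in more than $C$ of them.
\end{enumerate}
Then $G$ is $L$-colorable for every list assignment $L$ with $\Delta(G_i,L|_{V(G_i)})\le D$ for all $i\in[m]$ and $|L(v)|\ge(1+\eps)D$ for all $v\in V(G)$.
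\end{theorem}

\subsection{Correspondence coloring}

Our argument is most easily expressed in the setting of correspondence coloring, introduced by Dvo\v r\'ak and Postle~\cite{DP}. A \textit{cover} $(L,H)$ of a graph $G$ consists of pairwise disjoint finite sets $L(v)$ for $v\in V(G)$, called \textit{lists}, and a graph $H$ on their union, whose vertices are called \textit{colors}, such that
\begin{itemize}
\item every edge of $H$ joins $L(u)$ to $L(v)$ for some $uv\in E(G)$, and
\item the edges of $H$ between any two lists form a matching.
\end{itemize}
The cover is \textit{colorable} if some independent set of $H$ meets every list. If $G=\bigcup_{i=1}^mG_i$, then we write $H_i$ for the subgraph of $H$ induced by $\bigcup_{v\in V(G_i)}L(v)$. Under \ref{h:disjoint}, each $G_i$ is an induced subgraph of $G$, so the edges of $H_i$ are exactly those arising from edges of $G_i$.

\begin{theorem}[Kelly, K\"uhn, and Osthus~{\cite[Theorem 5.2]{KKO}}]\label{thm:corr}
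Let $C,\eps>0$, and let $D$ be sufficiently large in terms of $C$ and $\eps$. Suppose that $G=\bigcup_{i=1}^mG_i$ satisfies \ref{h:disjoint} and \ref{h:bounded}. Then every cover $(L,H)$ of $G$ with $\Delta(H_i)\le D$ for all $i\in[m]$ and $|L(v)|\ge(1+\eps)D$ for all $v\in V(G)$ is colorable.
\end{theorem}

To deduce Theorem~\ref{thm:main}, take the cover with lists $\{v\}\times L(v)$ in which $(u,c)$ and $(v,c')$ are adjacent when $uv\in E(G)$ and $c=c'$. This cover satisfies $\Delta(H_i)=\Delta(G_i,L|_{V(G_i)})$, and it is colorable exactly when $G$ is $L$-colorable. Theorem~\ref{thm:corr} also contains the bound of Molloy and Postle~\cite{MP} on the correspondence chromatic index.

\subsection{Outline of the paper}

In Section~\ref{sec:main}, we reduce Theorem~\ref{thm:corr} to a statement about one round of random coloring (Lemma~\ref{lem:nibble}), and we compare our argument with earlier ones. Section~\ref{sec:tools} contains the Local Lemma and two elementary probability bounds. We use these to prove Lemma~\ref{lem:nibble} in Section~\ref{sec:nibble}.

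\section{Proof of Theorem~\ref{thm:corr}}\label{sec:main}

By rounding $C$ up and $D$ down, we may assume that both are positive integers. We fix $C$ for the rest of the paper. A \textit{$(\Lambda,D)$-instance} consists of graphs $G_1,\dots,G_m$ satisfying \ref{h:disjoint} and \ref{h:bounded} and a cover $(L,H)$ of their union $G$, such that all lists have size at least $\Lambda$ and $\Delta(H_i)\le D$ for all $i\in[m]$. By \ref{h:bounded}, every such instance has $\Delta(H)\le CD$. We call the pair $(\Lambda,D)$ \textit{good} if the cover in every $(\Lambda,D)$-instance is colorable.

In the following lemma and its proof, asymptotic notation refers to $D\to\infty$ with $C$, $\rho$, and $s$ fixed.

\begin{lemma}\label{lem:nibble}
Fix $\rho\ge1$ and $s>0$, and let $\lambda\coloneqq\rho e^{-sC}$. For every sufficiently large integer $D$, there are integers
\begin{equation}\label{eq:asymptotics}
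\Lambda'=(\lambda+o(1))D\qquad\text{and}\qquad D'=\bigl(e^{-s(\lambda+C-1)}+o(1)\bigr)D
\end{equation}
such that if $(\Lambda',D')$ is good, then so is $(\rho D,D)$.
\end{lemma}

Before applying the lemma, we describe where these values come from. Suppose that every color has exactly $CD$ neighbors, and activate each color independently with probability $p=s/D$. We use an activated color if it has no activated neighbor that precedes it in some fixed order, and we discard from the remaining lists all colors with an activated neighbor. Thus the lists shrink by a factor of about $(1-p)^{CD}$, to size $\Lambda'$. Now consider a color $y\in L(u)$ of $H_i$. For $y$ to take part in the next round, two things must happen. Its neighbors outside $H_i$, of which there are at least $(C-1)D$, must be inactive. Also, $u$ must stay uncolored, so at least $\Lambda'$ usable colors of $L(u)$ must be inactive. This suggests that degrees in $H_i$ shrink by a factor of $(1-p)^{(C-1)D+\Lambda'}$, which is smaller than $(1-p)^{CD}$ as soon as $\Lambda'>D$.

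The key point (Lemma~\ref{lem:degrees}) is that the same count works for $k=o(D)$ colors at once. Their neighborhoods outside $H_i$ are almost disjoint, and because of the order, we know whether a color is usable before we toss its coin. Markov's inequality then gives a tail bound strong enough for the Local Lemma.

The overall strategy is the nibble method, as in~\cite{Kahn,RS,MP,KKO}; see~\cite{survey} for a survey. The proof in~\cite{KKO} first embeds the instance in a regular one. It then computes the expectations of three families of random variables and concentrates each with the Bruhn--Joos version~\cite{BJ} of Talagrand's inequality, which requires certificates and, in one case, an estimate for a set of exceptional outcomes. The resulting recursion is followed through a number of rounds of order $\log D$. Here there is no regular embedding, and Lemmas~\ref{lem:lists} and~\ref{lem:degrees} replace all of the expectation and concentration estimates. Since $s$ is a constant, there is also no recursion to follow.

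Several of our ingredients are borrowed. Activating colors independently, which makes the new list sizes binomial, is taken from Molloy and Postle~\cite{MP}, who attribute the device to Johansson~\cite{Joh}. (Their analysis of the degrees also uses Talagrand's inequality with an exceptional event.) Both \cite{MP} and~\cite{KKO} bound the degrees in $H_i$ by ignoring the losses of colors caused from within $H_i$, as we do. The leaves that we add in Section~\ref{sec:nibble} are a form of the standard equalizing coin flips (see~\cite{MR}). Resolving conflicts by priority is familiar from Luby's algorithm~\cite{Luby} and was used for coloring in~\cite{HJK}, and rounds of constant size already appear in~\cite{PS}. What we believe to be new is the proof of Lemma~\ref{lem:degrees}.

As usual, long lists are handled by the following lemma of Reed~\cite{Reed}. We include his proof, which uses the Local Lemma (Lemma~\ref{lem:lll} below).

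\begin{lemma}[Reed~\cite{Reed}]\label{lem:finish}
The pair $(8CD,D)$ is good for every positive integer $D$.
\end{lemma}

\begin{proof}
Shorten all lists to size $\Lambda\coloneqq8CD$, and pick one color from each, uniformly and independently. For each edge of $H$, consider the event that both of its ends are picked. This event has probability $\Lambda^{-2}$, and it is mutually independent of the events for all edges that avoid the two lists involved. At most $2\Lambda CD$ edges meet these two lists, and $4\Lambda^{-2}\cdot2\Lambda CD=1$. By the Local Lemma, the picked colors form an independent set with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Call $\rho\ge1$ \textit{sufficient} if $(\rho D,D)$ is good for all large integers $D$. By Lemma~\ref{lem:finish}, $8C$ is sufficient. Let $\rho^*$ be the infimum of the sufficient numbers. Every number greater than $\rho^*$ is sufficient, so we need to show that $\rho^*=1$.

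Suppose that $\rho^*>1$. Choose $s>0$ with $\rho^*e^{-sC}>1$, and let
\[
f(\rho)\coloneqq\rho\exp\bigl(s(\rho e^{-sC}-1)\bigr).
\]
Then $f(\rho^*)>\rho^*$, so by continuity there are $\rho$ and $\rho'$ with $1<\rho<\rho^*<\rho'<f(\rho)$. Apply Lemma~\ref{lem:nibble} with $\rho$ and $s$. By \eqref{eq:asymptotics}, we have $D'\to\infty$ and $\Lambda'/D'\to f(\rho)$ as $D\to\infty$. Since $\rho'$ is sufficient and $\rho'<f(\rho)$, the pair $(\Lambda',D')$ is good for all large $D$. Hence $\rho$ is sufficient, which contradicts $\rho<\rho^*$.
\end{proof}

\section{Probabilistic tools}\label{sec:tools}

We use the Local Lemma in its symmetric form.

\begin{lemma}[Lov\'asz Local Lemma~\cite{EL}]\label{lem:lll}
Let $d\ge1$. Consider finitely many events, each of which has probability at most $q$ and is mutually independent of all but at most $d$ of the others. If $4qd\le1$, then with positive probability none of them occurs.
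\end{lemma}

Both of our tail estimates come from the following standard moment bound (see Schmidt, Siegel, and Srinivasan~\cite{SSS}).

\begin{lemma}\label{lem:moment}
Let $n$ and $k$ be positive integers, and let $0<\theta\le1$. Let $R$ be a random subset of a fixed set of size at most $n$. If $\Prob{S\subseteq R}\le\theta^k$ for every set $S$ of size $k$, then
\[
\Prob{|R|\ge\theta n+2k}\le(1+k/n)^{-k}.
\]
\end{lemma}

\begin{proof}
The expected number of ordered $k$-tuples of distinct elements of $R$ is at most $(\theta n)^k$. If $|R|\ge\theta n+2k$, then there are at least $(\theta n+k)^k$ such tuples. By Markov's inequality, this has probability at most $(1+k/(\theta n))^{-k}\le(1+k/n)^{-k}$.
\end{proof}

The last lemma says that choosing which coins to bet on in the light of earlier tosses does not make a long run of failures any more likely.

\begin{lemma}\label{lem:coins}
Let $Z$ be a finite linearly ordered set, and let $A\subseteq Z$ contain each element independently with probability $p$. Let $T\subseteq Z$ be a random set such that, for every $z\in Z$, whether $z\in T$ is determined by $\{z'\in A:z'<z\}$. Then for every positive integer $r$,
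\[
\Prob{|T|\ge r\text{ and }T\cap A=\emptyset}\le(1-p)^r.
\]
\end{lemma}

\begin{proof}
Let $E_j$ be the event that $|T|\ge j$ and none of the first $j$ elements of $T$ is in $A$. For $j\ge1$ and $z\in Z$, the event that $E_{j-1}$ holds and $z$ is the $j$th element of $T$ is determined by $\{z'\in A:z'<z\}$, so it is independent of whether $z\in A$. Summing over $z$ gives $\Prob{E_j}\le(1-p)\Prob{E_{j-1}}$, and so $\Prob{E_r}\le(1-p)^r$.
\end{proof}

\section{Proof of Lemma~\ref{lem:nibble}}\label{sec:nibble}

Throughout this section, $\rho$ and $s$ are fixed and $D$ is sufficiently large. Let $\Lambda\coloneqq\lceil\rho D\rceil$, $p\coloneqq s/D$, and $k\coloneqq\lceil D^{2/3}\rceil$, and define
\[
\Lambda'\coloneqq\bigl\lfloor(1-p)^{CD}\Lambda\bigr\rfloor-2k,\qquad
t\coloneqq\Lambda'+(C-1)D-C^2k,\qquad
D'\coloneqq\bigl\lceil(1-p)^tD\bigr\rceil+2k.
\]
Since $k=o(D)$, these values satisfy \eqref{eq:asymptotics}, and $t>0$. For $n\in\{\Lambda,D\}$, the bound in Lemma~\ref{lem:moment} is $\exp(-\Omega(D^{1/3}))\le\exp(-D^{1/4})$.

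Consider a $(\rho D,D)$-instance. By deleting colors, we may assume that all lists have size exactly $\Lambda$. Form $H^+$ from $H$ by attaching new leaves to each color until it has degree exactly $CD$. The new leaves belong to no list and are not colors. Fix any linear order of $V(H^+)$, and let $A$ contain each vertex of $H^+$ independently with probability $p$. We say that a color is
\begin{itemize}
\item \textit{kept} if none of its neighbors in $H^+$ is in $A$, and
\item \textit{usable} if none of its earlier neighbors in $H^+$ is in $A$.
\end{itemize}
In particular, kept colors are usable. Let $I$ be the set of usable colors in $A$. This set is independent, because the later of two adjacent colors in $A$ is not usable. Let $X$ be the set of vertices of $G$ whose lists meet $I$, and for every $v\in V(G)$, let $L'(v)$ be the set of kept colors in $L(v)$.

First we show that the lists are likely to stay long.

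\begin{lemma}\label{lem:lists}
For every $v\in V(G)$, we have $\Prob{|L'(v)|<\Lambda'}\le\exp(-D^{1/4})$.
\end{lemma}

\begin{proof}
No vertex of $H^+$ has two neighbors in $L(v)$. Hence the colors of $L(v)$ are kept independently, each with probability $(1-p)^{CD}$. Apply Lemma~\ref{lem:moment} to $L(v)\setminus L'(v)$ with $n=\Lambda$ and $\theta=1-(1-p)^{CD}$.
\end{proof}

Next we bound the degrees. Let
\[
R\coloneqq\bigcup\bigl\{L'(u):u\in V(G)\setminus X\text{ and }|L'(u)|\ge\Lambda'\bigr\}.
\]
If no list becomes too short, then $R$ is the set of all kept colors of uncolored vertices.

\begin{lemma}\label{lem:degrees}
For every $i\in[m]$ and $x\in V(H_i)$, we have $\Prob{|N_{H_i}(x)\cap R|>D'}\le\exp(-D^{1/4})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moment} with $n=D$ and $\theta=(1-p)^t$, it suffices to show that every set $S\subseteq N_{H_i}(x)$ of size $k$ satisfies
\begin{equation}\label{eq:key}
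\Prob{S\subseteq R}\le(1-p)^{kt}.
\end{equation}

For $y\in S$, let $W_y\coloneqq N_{H^+}(y)\setminus V(H_i)$, so that $|W_y|\ge(C-1)D$. The colors of $S$ lie in $k$ different lists, since they are all adjacent to $x$. We claim that $|W_y\cap W_{y'}|\le C^2$ for distinct $y,y'\in S$. Let $y\in L(u)$ and $y'\in L(u')$, where $u,u'\in V(G_i)$. Any $z\in W_y\cap W_{y'}$ has two neighbors, so it is a color, say $z\in L(w)$ with $w\notin V(G_i)$. Choose $j$ and $j'$ with $uw\in E(G_j)$ and $u'w\in E(G_{j'})$. Since $j\ne i$, \ref{h:disjoint} shows that $G_j$ does not contain both $u$ and $u'$, so $j\ne j'$. By \ref{h:disjoint} again, the pair $(j,j')$ determines $w$. This in turn determines $z$, the only neighbor of $y$ in $L(w)$. By \ref{h:bounded}, there are at most $C^2$ choices of $(j,j')$, which proves the claim. Therefore $W\coloneqq\bigcup_{y\in S}W_y$ satisfies
\begin{equation}\label{eq:W}
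|W|\ge k(C-1)D-C^2k^2.
\end{equation}

Now let $T$ consist of $W$ together with all usable colors in the $k$ lists that meet $S$. The set $W$ is not random, and whether a color is usable depends only on which earlier vertices are in $A$. Thus Lemma~\ref{lem:coins} applies to $T$.

Suppose that $S\subseteq R$. The colors of $S$ are then kept, so $W\cap A=\emptyset$. The $k$ lists belong to vertices outside $X$, so none of their usable colors is in $A$. Hence $T\cap A=\emptyset$. Moreover, each of the $k$ lists is disjoint from $W$ and contains at least $\Lambda'$ kept colors, all of which are usable. By \eqref{eq:W}, it follows that $|T|\ge|W|+k\Lambda'\ge kt$. Lemma~\ref{lem:coins} with $r=kt$ now gives \eqref{eq:key}.
\end{proof}

It remains to apply the Local Lemma.

\begin{proof}[Proof of Lemma~\ref{lem:nibble}]
For $v\in V(G)$ and $x\in L(v)$, let $B_x$ be the event that $|L'(v)|<\Lambda'$ or that $|N_{H_i}(x)\cap R|>D'$ for some $i$ with $v\in V(G_i)$. By \ref{h:bounded} and Lemmas~\ref{lem:lists} and~\ref{lem:degrees}, we have $\Prob{B_x}\le(C+1)\exp(-D^{1/4})$.

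Let $F$ be obtained from $H^+$ by making every list a clique, so that $\Delta(F)\le CD+\Lambda=O(D)$. For every $u\in V(G)$, both $L'(u)$ and whether $u\in X$ are determined by the restriction of $A$ to $L(u)$ and its neighbors in $H^+$. Hence $B_x$ is determined by the restriction of $A$ to the vertices within distance $3$ of $x$ in $F$. It is therefore mutually independent of the events $B_y$ with $y$ at distance more than $6$ from $x$, that is, of all but $O(D^6)$ of the events. By Lemma~\ref{lem:lll}, we can choose $A$ so that no $B_x$ occurs.

For this choice, $|L'(v)|\ge\Lambda'$ for all $v\in V(G)$, so $R=\bigcup_{v\in V(G)\setminus X}L'(v)$. Thus the graphs $G_1-X,\dots,G_m-X$ and the cover $(L',H[R])$ of $G-X$ form a $(\Lambda',D')$-instance. If $(\Lambda',D')$ is good, then some independent set $I'\subseteq R$ meets $L'(v)$ for every $v\notin X$. The colors of $I'$ are kept, so they have no neighbors in $I\subseteq A$. Hence $I\cup I'$ is an independent set of $H$ that meets every list. This shows that $(\rho D,D)$ is good.
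\end{proof}

\end{document}
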